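\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\newtheorem{remark}[definition]{Remark}
\newtheorem{fact}{Fact}

\newcommand\Cl{\mathrm{Cl}}
\newcommand\Mar{\mathfrak{M}}
\newcommand\Zar{\mathfrak{Z}}
\newcommand\N{{\mathbb N}}
\newcommand\F{{\mathbb F}}

\title{Reflection principle for non-topologizable groups characterizing the first supercompact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every infinite non-topologizable group contains an infinite non-topologizable subgroup of size less than $\kappa$ if and only if there is a supercompact cardinal $\le\kappa$. The same condition is equivalent to a reflection principle for unconditionally closed sets. Thus Markov's topologizability problem has the same L\"owenheim--Skolem number as full second-order logic. We also answer two questions of Dikranjan and Shakhmatov by finding non-algebraic unconditionally closed sets in a subgroup of a direct sum of countable groups, and in a direct product of two groups neither of which has such a set.
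\end{abstract}

The following notions go back to Markov \cite{M}. A subset of a group $G$ is:
\begin{itemize}
\item[(a)] {\em elementary algebraic\/} if it is the solution set of one equation in one variable with coefficients in $G$,
\item[(b)] {\em algebraic\/} if it is closed in the {\em Zariski topology\/} $\Zar_G$, the coarsest topology making all elementary algebraic sets closed,
\item[(c)] {\em unconditionally closed\/} if it is closed in the {\em Markov topology\/} $\Mar_G$, the intersection of all Hausdorff group topologies on $G$.
\end{itemize}
One always has $\Zar_G\subseteq\Mar_G$. The group $G$ is {\em topologizable\/} if it carries a non-discrete Hausdorff group topology, that is, if $G\setminus\{e\}$ is not unconditionally closed. (The identity of every group is denoted by $e$.)

\begin{fact}\label{Markov}
{\rm (Markov \cite{M})} If $G$ is countable, then $\Zar_G=\Mar_G$.
\end{fact}

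So whenever a countable group is non-topologizable, finitely many equations are responsible for this, and every subgroup containing their coefficients is non-topologizable too. Such groups exist by a theorem of Ol$'$shanskij \cite{O}; see also \cite{KOO}. The equality $\Zar_G=\Mar_G$ also holds for Abelian groups \cite{DS,S2}, symmetric groups \cite{BGP} and free groups \cite{SY}.

In general, equations are not enough. After Shelah's construction of a non-topologizable group under CH \cite{Sh80}, Hesse \cite{He} found in ZFC non-topologizable groups whose Zariski topology has arbitrarily large pseudocharacter (see the accounts in \cite{BPS,SY}). Other non-topologizable groups with non-discrete Zariski topology were built by Sipacheva \cite{S1} under CH and by Po\'or and Rinot \cite{PR} in ZFC. In the last two examples every small set lies in {\em some\/} topologizable subgroup.

One may still hope that non-topologizability always has a cause of bounded size, even if that cause is not a system of equations. Dikranjan and Shakhmatov \cite[Theorems 3.6 and 4.1]{DS} proved that the Zariski closure of a set always reflects to a club of countable subgroups, and that the Markov closure does so for all sets exactly when $\Zar_G=\Mar_G$. We determine when the Markov closure reflects to subgroups of {\em any\/} bounded size. Our main result, Theorem \ref{main}, says that the following conditions on an uncountable cardinal $\kappa$ are equivalent:
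\begin{itemize}
\item there is a supercompact cardinal $\le\kappa$;
\item the Markov closure of every set in every group reflects to subgroups of size $<\kappa$;
\item every infinite non-topologizable group has an infinite non-topologizable subgroup of size $<\kappa$.
\end{itemize}
By Magidor's theorem \cite{Mag}, the first supercompact cardinal is the least cardinal below which all second-order properties of all structures reflect. In this sense topologizability is as far from being a local property as a second-order property can be.

To derive a supercompact cardinal from the last condition, we have to build a non-topologizable group {\em all\/} of whose small infinite subgroups are topologizable. In particular, no known non-topologizable group of bounded size can serve as a building block. In Sections \ref{sec:lamp}--\ref{sec:sub} we translate an arbitrary ``choice problem'' into a group in such a way that topologies correspond to solutions, and that solutions of small parts of the problem topologize arbitrary small subgroups. Section \ref{sec:main} applies this to a problem about the cumulative hierarchy. Section \ref{sec:sums}, which is independent of the rest, answers Questions 7.1 and 7.2 of \cite{DS}.

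Several ingredients have predecessors. Central extensions of wreath products go back to P.~Hall \cite{Ha}. Shelah and Stepr\=ans \cite{SS} used strong colourings to obtain bilinear forms without large isotropic subspaces, and such colourings also guide the construction in \cite{PR}. Producing a topology from a transfinite sequence of generic elements is the method of Markov \cite{M} and Podewski \cite{P}.

\section{Central extensions of lamplighter groups}\label{sec:lamp}

Let $\theta$ be an infinite cardinal and $\Gamma$ the free group with basis $\theta$. Elements of $\theta$ are called {\em letters\/}, and elements of $\Gamma$ are identified with reduced {\em words\/}. Exponents are ignored when we speak of the letters occurring in a word or of its last letter. For a word $w$, we write $|w|$ for its length, $\ell(w)$ for its set of letters and, if $w\ne e$, $\max w$ for its largest letter. For a set $E$ of words, $\ell(E)=\bigcup_{w\in E}\ell(w)$. A product of words is {\em reduced\/} if no cancellation occurs in it.

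Let $W=\F_2[\Gamma]$, with $\Gamma$ acting by right multiplication. We identify an element of $W$ with its support, a finite set of words.

Fix $S\subseteq\Gamma\setminus\{e\}$ with $S=S^{-1}$, and choose $S^+\subseteq S$ containing exactly one member of each pair $\{w,w^{-1}\}\subseteq S$. Define $\Gamma$-invariant bilinear forms $b,b^+:W\times W\to\F_2$ by the following rule for $u,u'\in\Gamma$:
$$
b(u,u')=1\iff uu'^{-1}\in S,\qquad b^+(u,u')=1\iff uu'^{-1}\in S^+.
$$
Then $b(x,y)=b^+(x,y)+b^+(y,x)$, so $b$ is symmetric and $b(x,x)=0$. The set $N=W\times\F_2$ with multiplication
$$
(x,s)(y,t)=(x+y,\ s+t+b^+(x,y))
$$
is a group of exponent dividing $4$. With $z=(0,1)$ we have
$$
[(x,s),(y,t)]=z^{b(x,y)}.
$$
Let $G_S$ be the semidirect product of $N$ and $\Gamma$ in which $g^{-1}(x,s)g=(xg,s)$ for $g\in\Gamma$. For a subgroup $H$ of $G_S$, let $\Gamma_H$ be the image of $H$ in $\Gamma=G_S/N$, and let $W_H$ be the image of $H\cap N$ in $W$. Note that $W_H$ is a $\Gamma_H$-invariant subspace.

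\begin{definition}
{\rm Let $\Delta$ be a subgroup of $\Gamma$. A set $U\subseteq W$ is:
\begin{itemize}
\item[(i)] {\em isotropic\/} if $b(x,y)=0$ for all $x,y\in U$,
\item[(ii)] {\em $\Delta$-thick\/} if $\{x\in W: xF\subseteq U\}$ is infinite for every finite $F\subseteq\Delta$.
\end{itemize}}
\end{definition}

\begin{lemma}\label{necessary}
If $G_S$ is topologizable, then $W$ has an isotropic $\Gamma$-thick subset.
\end{lemma}
\begin{proof}
Fix a non-discrete Hausdorff group topology on $G_S$. Let $p\in N$ be the element $(x,0)$, where $x$ consists of the empty word alone. The continuous map $g\mapsto p^{-1}g^{-1}pg$ takes values in $N$, and its value is non-trivial whenever $g\notin N$. If $N$ were discrete, this map would be trivial near $e$. Then $N$ would be open and $G_S$ discrete. Hence every neighbourhood of $e$ meets $N$ in an infinite set.

Choose a neighbourhood $O$ of $e$ such that $[g,g']\ne z$ for all $g,g'\in O$. The image $U$ of $O\cap N$ in $W$ is isotropic. For a finite $F\subseteq\Gamma$, the set $N\cap\bigcap_{g\in F}gOg^{-1}$ is infinite, and each $x$ in its image satisfies $xF\subseteq U$.
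\end{proof}

\begin{lemma}\label{sufficient}
Let $H$ be a subgroup of $G_S$. If $W_H$ has an isotropic $\Gamma_H$-thick subset $U$, then $H$ is topologizable.
\end{lemma}
\begin{proof}
Replacing $U$ by its span, we may assume that $U$ is a subspace. Its preimage $B$ in $H\cap N$ is Abelian of finite exponent, hence residually finite. By thickness, any finitely many $H$-conjugates of $B$ have infinite intersection. Consider the finite intersections of $H$-conjugates of finite index subgroups of $B$. They form a base at $e$ of a Hausdorff group topology on $H$. Each of them has finite index in a finite intersection of conjugates of $B$, so the topology is not discrete.
\end{proof}

\begin{lemma}\label{easy}
Let $H$ be an infinite subgroup of $G_S$. If $W_H$ is finite or $\Gamma_H$ is countable, then $H$ is topologizable.
\end{lemma}
\begin{proof}
If $W_H$ is finite, then $H$ is an extension of the finite group $H\cap N$ by the free group $\Gamma_H$. This extension splits, so $H$ has a free subgroup of finite index. Thus the profinite topology of $H$ is Hausdorff and non-discrete.

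Suppose that $W_H$ is infinite and $\Gamma_H$ is the union of finite sets $F_0\subseteq F_1\subseteq\cdots$. We choose linearly independent $x_0,x_1,\ldots\in W_H$ so that $b(x_ng,x_kg')=0$ whenever $k\le n$, $g\in F_n$ and $g'\in F_k$. At step $n$ these are finitely many homogeneous equations of degree at most $2$ for $x_n$. By the Chevalley--Warning theorem, they have a non-zero solution in every subspace of sufficiently large finite dimension. We use a subspace meeting the span of $x_0,\dots,x_{n-1}$ trivially. Now Lemma \ref{sufficient} applies to $\bigcup_n x_nF_n$.
\end{proof}

\section{Guessing pairs of words}

For sets of ordinals, $t<t'$ means that every element of $t$ is below every element of $t'$. We need the following instance of Shelah's ZFC theorem $\mathrm{Pr}_1(\lambda^{++},\lambda^{++},\lambda^{++},\lambda)$.

\begin{fact}\label{Shelah}
{\rm (Shelah \cite{Sh97})} Let $\lambda$ be an infinite regular cardinal and $\theta=\lambda^{++}$. There is a map $c:[\theta]^2\to\theta$ such that, for every $q<\theta$ and every family of $\theta$ pairwise disjoint non-empty finite subsets of $\theta$, there are members $t<t'$ of the family with $c(\alpha,\beta)=q$ for all $\alpha\in t$ and $\beta\in t'$.
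\end{fact}

The next lemma is an adaptation of Shelah's passage from $\mathrm{Pr}_1$ to $\mathrm{Pr}_0$ in \cite[Chapter III, \S4]{Sh94}.

\begin{lemma}\label{guess}
Let $\theta$ be as in Fact \ref{Shelah}. There is a partial function $P$, assigning to some pairs of letters $\alpha<\beta$ a pair of words $P(\alpha,\beta)=(\gamma,\delta)$ with $\max\gamma=\alpha$ and $\max\delta=\beta$, which has the following property. Suppose that $|I|=\theta$, that $t_\xi$ $(\xi\in I)$ are pairwise disjoint finite sets of letters, and that $\gamma_\xi,\delta_\xi$ are non-empty words with $\max\gamma_\xi,\max\delta_\xi\in t_\xi$. Then:
\begin{itemize}
\item[(i)] there are $\xi,\eta\in I$ such that $t_\xi<t_\eta$ and $P$ is nowhere defined on $t_\xi\times t_\eta$;
\item[(ii)] there are $\xi,\eta\in I$ such that $t_\xi<t_\eta$ and $P$ is defined at exactly one point of $t_\xi\times t_\eta$, where its value is $(\gamma_\xi,\delta_\eta)$.
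\end{itemize}
\end{lemma}
\begin{proof}
Let $\mu=\lambda^+$. For $\alpha<\theta$, fix a surjection $f_\alpha$ of $\mu$ onto the set of words with largest letter $\alpha$. Fix also pairwise distinct functions $r_\alpha:\mu\to\{0,1\}$. There are $\mu$ quadruples $(\sigma,\sigma',\nu,\nu')$ in which $\sigma,\sigma'$ are finite partial functions from $\mu$ to $\{0,1\}$ and $\nu,\nu'<\mu$. Identify them with the non-zero ordinals below $\mu$. For $\alpha<\beta$ put
$$
P(\alpha,\beta)=(f_\alpha(\nu),f_\beta(\nu'))\quad\mbox{if } c(\alpha,\beta)=(\sigma,\sigma',\nu,\nu'),\ \sigma\subseteq r_\alpha,\ \sigma'\subseteq r_\beta,
$$
and leave $P(\alpha,\beta)$ undefined otherwise. Fact \ref{Shelah} with $q=0$ gives (i).

For each $\xi\in I$ choose a quadruple $(\sigma,\sigma',\nu,\nu')$ such that $\max\gamma_\xi$ is the only $\alpha\in t_\xi$ with $\sigma\subseteq r_\alpha$, $\max\delta_\xi$ is the only $\beta\in t_\xi$ with $\sigma'\subseteq r_\beta$, $f_{\max\gamma_\xi}(\nu)=\gamma_\xi$ and $f_{\max\delta_\xi}(\nu')=\delta_\xi$. The same quadruple $q$ is chosen for $\theta$ many $\xi$. Applying Fact \ref{Shelah} to these indices and this $q$, we get (ii).
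\end{proof}

\section{Groups associated with choice problems}\label{sec:choice}

\begin{definition}
{\rm Let $X$ be a non-empty set, and let $X^{<\omega}$ be the set of finite sequences in $X$.
\begin{itemize}
\item[(i)] An {\em answer\/} is an element of $\N\times X^{<\omega}$. A {\em claim\/} is a pair consisting of an element of $X$ and an answer.
\item[(ii)] A {\em choice problem on $X$\/} is a symmetric, not necessarily reflexive, relation on the set of claims. Related claims are called {\em compatible}.
\item[(iii)] A {\em solution on $Y\subseteq X$\/} is a map $\varphi:Y\to\N\times Y^{<\omega}$ such that $(m,\varphi(m))$ and $(m',\varphi(m'))$ are compatible for all $m,m'\in Y$, including $m=m'$.
\end{itemize}}
\end{definition}

In this section and the next, a choice problem on $X$ is fixed. Choose an infinite regular $\lambda$ with $|X|\le\lambda^+$ and let $\theta=\lambda^{++}$. Fix $P$ as in Lemma \ref{guess} and a map $d:\theta\to X$ all of whose fibres have size $\theta$.

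We let every non-empty word make a claim. The answer is encoded in the length of the word, because lengths can be adjusted inside any non-trivial subgroup of $\Gamma$. A {\em table\/} is a finite partial function from $\N$ to $\N\times\N^{<\omega}$. There are countably many tables, so we can fix a map $T$ from $\N$ to the set of tables which takes each value constantly on arbitrarily long intervals.

\begin{definition}\label{claim}
{\rm Let $\gamma$ be a non-empty word. Let $a_0<\dots<a_{k-1}$ be the letters occurring in its {\em second half}, that is, in its last $\lceil|\gamma|/2\rceil$ positions, and let $a_l$ be the last letter of $\gamma$. If the table $T(|\gamma|)$ sends $l$ to $(n;l_1,\dots,l_q)$ with $l_1,\dots,l_q<k$, then the {\em answer of $\gamma$\/} is $(n;d(a_{l_1}),\dots,d(a_{l_q}))$. Otherwise it is $(0;\emptyset)$. The {\em claim of $\gamma$\/} consists of $d(a_l)$ and the answer of $\gamma$.}
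\end{definition}

\begin{definition}\label{bad}
{\rm A pair $(\gamma,\delta)$ of non-empty words is {\em bad\/} if:
\begin{itemize}
\item[(B1)] the last letter of $\gamma$ does not occur in $\delta$, and the last letter of $\delta$ does not occur in $\gamma$,
\item[(B2)] the claims of $\gamma$ and $\delta$ are incompatible,
\item[(B3)] either $(\gamma,\delta)$ or $(\delta,\gamma)$ is a value of $P$.
\end{itemize}
Let $S=\{\gamma\delta^{-1}:(\gamma,\delta)\mbox{ is bad}\}$. For a bad pair $(\gamma,\delta)$, we call $\{\max\gamma,\max\delta\}$ a {\em key\/} of the word $\gamma\delta^{-1}$.}
\end{definition}

By (B1), the product $\gamma\delta^{-1}$ is reduced. So $e\notin S$, and every key of $w\in S$ is contained in $\ell(w)$. The three conditions are symmetric, so $S=S^{-1}$. By (B3), a given set is a key of at most two words. Therefore, for a finite set $K$ of letters, the set
$$
S(K)=\{w\in S: w\mbox{ has a key contained in }K\}
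$$
is finite. The {\em group associated with the choice problem\/} is $G=G_S$.

\begin{theorem}\label{extract}
If $G$ is topologizable, then the choice problem has a solution on $X$.
\end{theorem}
\begin{proof}
Let $U$ be the isotropic $\Gamma$-thick set given by Lemma \ref{necessary}. For a letter $a$, choose $y\ne0$ with $ya,ya^{-1}\in U$, and let $u$ be a longest word in $y$. One of the products $ua$, $ua^{-1}$ is reduced. Hence there is an element $x(a)\in U$ such that some longest word $\gamma(a)$ of $x(a)$ has last letter $a$.

There are fewer than $\theta$ answers. So for every $m\in X$ there are a set $I_m\subseteq d^{-1}(m)$ of size $\theta$ and an answer $\varphi(m)$ such that $\gamma(a)$ has claim $(m,\varphi(m))$ for all $a\in I_m$. We show that $\varphi$ is a solution.

Suppose that $(m,\varphi(m))$ and $(m',\varphi(m'))$ are incompatible. Take one-to-one enumerations $I_m=\{a_\xi:\xi<\theta\}$ and $I_{m'}=\{a'_\xi:\xi<\theta\}$, and put
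$$
x_\xi=x(a_\xi),\quad \gamma_\xi=\gamma(a_\xi),\quad y_\xi=x(a'_\xi),\quad \delta_\xi=\gamma(a'_\xi).
$$
Let $s_\xi=\ell(x_\xi)\cup\ell(y_\xi)$ and $s^+_\xi=s_\xi\cup\ell(S(s_\xi))$. These sets are finite. By the $\Delta$-system lemma, there are $I\subseteq\theta$ of size $\theta$ and a finite set $r$ such that $s^+_\xi=r\cup t_\xi$ for $\xi\in I$, where the sets $t_\xi$ are pairwise disjoint and disjoint from $r$. Shrinking $I$, we may assume that $r<t_\xi$, that $a_\xi,a'_\xi\in t_\xi$, and that $s_\xi\cap r$ does not depend on $\xi\in I$. In particular, $\max\gamma_\xi,\max\delta_\xi\in t_\xi$.

Write $x_\xi=x^0_\xi+x^1_\xi$, where $x^0_\xi$ consists of those words of $x_\xi$ all of whose letters lie in $r$. Decompose $y_\xi=y^0_\xi+y^1_\xi$ in the same way. Shrinking $I$ again, we may assume that $x^0_\xi=x^0$ and $y^0_\xi=y^0$ do not depend on $\xi\in I$, and that neither do $b(x^0,y_\xi)$ and $b(x^1_\xi,y^0)$. For $\xi,\eta\in I$, isotropy gives
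$$
0=b(x_\xi,y_\eta)=b(x^0,y_\eta)+b(x^1_\xi,y^0)+b(x^1_\xi,y^1_\eta).
$$
Thus $b(x^1_\xi,y^1_\eta)$ is constant on $I\times I$. We get a contradiction by showing that it takes both values.

Let $t_\xi<t_\eta$, $u\in x^1_\xi$, $u'\in y^1_\eta$ and $w=uu'^{-1}$. The word $w$ contains letters from both $t_\xi$ and $t_\eta$, and all those from $t_\xi$ precede all those from $t_\eta$. Suppose that $w\in S$. A key of $w$ is contained in $s_\xi\cup s_\eta$. It is not contained in $s_\xi$, since otherwise $\ell(w)\subseteq s^+_\xi$. Similarly, it is not contained in $s_\eta$. As $s_\xi\cap r=s_\eta\cap r$, the key has one element in $t_\xi$ and one in $t_\eta$.

Consequently, $b(x^1_\xi,y^1_\eta)=0$ if $\xi,\eta$ are as in Lemma \ref{guess}(i).

Now let $\xi,\eta$ be as in Lemma \ref{guess}(ii). Then $(\gamma_\xi,\delta_\eta)$ is a bad pair, and $w\in S$ holds if and only if $w=(\gamma_\xi\delta_\eta^{-1})^{\pm1}$. The exponent $-1$ is excluded by the order in which letters from $t_\xi$ and $t_\eta$ occur. If $uu'^{-1}=\gamma_\xi\delta_\eta^{-1}$, then the word $k=\gamma_\xi^{-1}u=\delta_\eta^{-1}u'$ has all its letters in $s_\xi\cap s_\eta\subseteq r$. The last letter of $\gamma_\xi$ is not in $r$, so the product $u=\gamma_\xi k$ is reduced. Since $\gamma_\xi$ is a longest word of $x_\xi$, we get $k=e$. Hence $(\gamma_\xi,\delta_\eta)$ is the only pair $(u,u')$ with $uu'^{-1}\in S$, and $b(x^1_\xi,y^1_\eta)=1$.
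\end{proof}

\section{Topologizing subgroups}\label{sec:sub}

We now prove a converse of Theorem \ref{extract} that applies to arbitrary subgroups of $G$.

\begin{lemma}\label{semigroup}
Let $\Delta$ be a subgroup of $\Gamma$ containing a cyclically reduced word $h\ne e$, and let $\Delta^+$ be the set of words in $\Delta$ that both begin and end with $h$. Then every product of elements of $\Delta^+$ is reduced and lies in $\Delta^+$, and every finite subset of $\ell(\Delta)$ is contained in $\ell(y)$ for some $y\in\Delta^+$.
\end{lemma}
\begin{proof}
The first assertion holds because $h$ is cyclically reduced. So it suffices to consider one letter $a\in\ell(g)$, where $g\in\Delta$. If $a\in\ell(h)$, take $y=h$. Otherwise, let $y=h^ngh^n$ with $n>|g|$. No occurrence of $a$ cancels in this product, and at most $|g|$ symbols cancel from each power of $h$. Hence $y\in\Delta^+$ and $a\in\ell(y)$.
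\end{proof}

\begin{theorem}\label{topologize}
Let $H$ be a subgroup of $G$ such that $\Gamma_H$ contains a non-trivial cyclically reduced word. If the choice problem has a solution on $Y=d(\ell(\Gamma_H))$, then $H$ is topologizable.
\end{theorem}
\begin{proof}
Write $\Delta=\Gamma_H$, let $\Delta^+$ be as in Lemma \ref{semigroup}, and let $\varphi$ be a solution on $Y$. By Lemma \ref{easy}, we may assume that $\Delta$ is uncountable and that there is a non-zero $v\in W_H$. Let $\nu=|\Delta|=|\ell(\Delta)|$, and let $\{F_i:i<\nu\}$ list all finite subsets of $\Delta$.

\medskip
{\em Step 1: choice of letters.} By recursion on $i<\nu$ we choose a letter $\pi_i$ and words $p_i,y_i\in\Delta^+$. We write
$$
R_i=\ell(p_i)\cup\ell(F_i),\qquad L_i=\ell(y_i),\qquad K_i=L_i\cup\ell(v).
$$
At stage $i$, take $\pi_i\in\ell(\Delta)$ outside the set $\ell(v)\cup\ell(F_i)\cup\bigcup_{j<i}L_j$, which has size $<\nu$. Take $p_i\in\Delta^+$ containing $\pi_i$. Then take $y_i\in\Delta^+$ such that:
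\begin{itemize}
\item[(a)] $R_i\subseteq L_i$;
\item[(b)] for every $a\in R_i$, all entries of the sequence in $\varphi(d(a))$ belong to $d(L_i)$;
\item[(c)] $L_j\subseteq L_i$ whenever $j<i$ and $\pi_j\in R_i$.
\end{itemize}
The letters $\pi_j$ are pairwise distinct, so (c) concerns finitely many $j$. Thus $y_i$ exists by Lemma \ref{semigroup}.

\medskip
{\em Step 2: choice of lengths.} We put $t_i=y_i^{n_i}p_i\in\Delta$, where $n_i$ is a large integer to be specified. Write $p_i=c_ic'_i$, where the prefix $c_i$ ends with the last occurrence of $\pi_i$. For $\varepsilon\in v$ and $g\in F_i$ we have
\begin{equation}\label{ur}
\varepsilon t_ig=ur,\qquad\mbox{where } u=\varepsilon y_i^{n_i}c_i \mbox{ and } r=c_i'g.
\end{equation}
When $n_i$ is large, $u$ is a reduced product $\varepsilon_0\rho c_i$, where $\varepsilon_0$ is a prefix of $\varepsilon$ and $\rho$ is a suffix of $y_i^{n_i}$ of length at least $n_i|y_i|-|\varepsilon|$. The last letter of $u$ is $\pi_i$, and $\ell(r)\subseteq R_i\setminus\{\pi_i\}$.

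By an {\em $i$-word\/} we mean a reduced product $ur_0$, where $u,r$ are as in (\ref{ur}) for some $\varepsilon\in v$ and $g\in F_i$, and $r_0$ is a possibly empty prefix of $r$. The last letter of an $i$-word lies in $R_i$. Its length differs from $n_i|y_i|$ by at most a constant independent of $n_i$. Hence, for all large $n_i$:
\begin{itemize}
\item[(d)] for every $\varepsilon\in v$, we have $|\rho|\ge2|y_i|$, and $u$ is longer than every word in $S(K_i)$;
\item[(e)] the set of letters in the second half of every $i$-word is exactly $L_i$.
\end{itemize}
Enumerate $L_i$ in increasing order. By (a) and (b), there is a table which, read against this enumeration as in Definition \ref{claim}, assigns the answer $\varphi(d(a))$ to every $a\in R_i$. The map $T$ takes this value on arbitrarily long intervals. So we can fix $n_i$ satisfying (d) and (e) for which $T$ takes this value at the length of every $i$-word. Then:
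\begin{itemize}
\item[(f)] the claim of every $i$-word has the form $(m,\varphi(m))$ with $m\in Y$.
\end{itemize}

\medskip
{\em Step 3: the set $U$.} Let
$$
U=\{vt_ig: i<\nu,\ g\in F_i\}\subseteq W_H.
$$
The elements $vt_i$ are pairwise distinct, because $\pi_i$ occurs in $vt_i$ but not in $vt_j$ for $j<i$. Every finite subset of $\Delta$ lies in infinitely many $F_i$, so $U$ is $\Delta$-thick. By Lemma \ref{sufficient}, it remains to show that $U$ is isotropic. Since $b$ is symmetric and $b(x,x)=0$, it suffices to prove that
$$
w=(\varepsilon t_ig)(\varepsilon't_jg')^{-1}\notin S
$$
whenever $j\le i$, $g\in F_i$, $g'\in F_j$, $(i,g)\ne(j,g')$ and $\varepsilon,\varepsilon'\in v$. Write $\varepsilon t_ig=ur$ and $\varepsilon't_jg'=u'r'$ as in (\ref{ur}), and let $k=rr'^{-1}$. Thus $w=uku'^{-1}$ and $\ell(w)\subseteq K_i\cup K_j$.

{\em Case 1: $j=i$.} Here $k=c_i'gg'^{-1}c_i'^{-1}$ is non-trivial and does not contain $\pi_i$. So the product $uku'^{-1}$ is reduced and $|w|\ge|u|$. If $w$ were in $S$, it would be in $S(K_i)$, contrary to (d).

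{\em Case 2: $j<i$ and $\pi_j\in R_i$.} The letter $\pi_i$ does not occur in $ku'^{-1}$, so $|w|\ge|u|$. By (c), $\ell(w)\subseteq K_i$. Again (d) gives $w\notin S$.

{\em Case 3: $j<i$ and $\pi_j\notin R_i$.} Now $k$ contains neither $\pi_i$ nor $\pi_j$, so the product $uku'^{-1}$ is reduced. By (d),
\begin{equation}\label{long}
w\notin S(K_i)\cup S(K_j).
\end{equation}
The word $k$ is a reduced product $r_0r_0'^{-1}$ for some prefixes $r_0$ of $r$ and $r'_0$ of $r'$. Hence $w$ is the reduced product $\gamma_0\delta_0^{-1}$, where $\gamma_0=ur_0$ is an $i$-word and $\delta_0=u'r'_0$ is a $j$-word.

Assume that $w=\gamma\delta^{-1}$ for a bad pair $(\gamma,\delta)$. By (f), the claims of $\gamma_0$ and $\delta_0$ are compatible, so $(\gamma,\delta)\ne(\gamma_0,\delta_0)$ by (B2). Therefore $\gamma$ is a proper prefix of $\gamma_0$, or $\delta$ is a proper prefix of $\delta_0$. We treat the first possibility; the argument for the second is the same, with $j$ in place of $i$. Recall that $\gamma_0=\varepsilon_0\rho c_ir_0$, and put $q=|\gamma|-|\varepsilon_0|$.
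\begin{itemize}
\item If $q\le0$, then $\max\gamma\in\ell(v)\subseteq K_i\cap K_j$. So the key $\{\max\gamma,\max\delta\}$ is contained in $K_i$ or in $K_j$, contrary to (\ref{long}).
\item If $0<q\le|y_i|$, then the last letter of $\gamma$ is at position $q$ of $\rho$. It occurs again at position $q+|y_i|$ of $\rho$, and hence in $\delta$. This contradicts (B1).
\item If $q>|y_i|$, then $\gamma$ contains a full period of $\rho$, so $L_i\subseteq\ell(\gamma)$. The last letter of $\delta$ is the letter following $\gamma$ in $\gamma_0$, and this letter belongs to $L_i$. This also contradicts (B1).
\end{itemize}
Thus $w\notin S$ in all cases.
\end{proof}

\begin{corollary}\label{transfer}
Let $G$ be the group associated with a choice problem on $X$.
\begin{itemize}
\item[(i)] $G$ is topologizable if and only if the problem has a solution on $X$.
\item[(ii)] An infinite subgroup $H$ of $G$ is topologizable provided that the problem has a solution on every non-empty subset of $X$ of size at most $|H|$.
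\end{itemize}
\end{corollary}
\begin{proof}
Item (i) follows from Theorems \ref{extract} and \ref{topologize}. In (ii), we may assume by Lemma \ref{easy} that $\Gamma_H$ is non-trivial. Replacing $H$ by a conjugate, we may also assume that $\Gamma_H$ contains a non-trivial cyclically reduced word. Since $|d(\ell(\Gamma_H))|\le|H|$, Theorem \ref{topologize} applies.
\end{proof}

\section{Characterization of the first supercompact cardinal}\label{sec:main}

Recall that a cardinal $\kappa$ is {\em supercompact\/} if, for every $\nu\ge\kappa$, there is an elementary embedding $j$ of the universe into a transitive class $M$ such that $j$ has critical point $\kappa$, $j(\kappa)>\nu$, and $M$ is closed under $\nu$-sequences. The levels $V_\beta$ of the cumulative hierarchy are regarded as structures with the relation $\in$.

\begin{fact}\label{Magidor}
{\rm (Magidor \cite{Mag}; see also \cite[Theorem 4.8]{Ba})} Suppose that for every $\beta$ there is an elementary embedding $V_\alpha\to V_\beta$ with $|V_\alpha|<\kappa$. Then there is a supercompact cardinal $\le\kappa$.
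\end{fact}

It is enough to check the hypothesis for limit ordinals $\beta$. Indeed, $V_\beta$ is definable in $V_{\beta+\omega}$, so an elementary embedding $V_\alpha\to V_{\beta+\omega}$ restricts to an elementary embedding $V_{\alpha'}\to V_\beta$ for some $\alpha'<\alpha$.

\begin{lemma}\label{problem}
Let $\beta$ be a non-zero limit ordinal. There is a choice problem on $V_\beta$ which has no solution on $V_\beta$, but has a solution on every non-empty $Y\subseteq V_\beta$ that is not the range of an elementary embedding of some $V_\alpha$ into $V_\beta$.
\end{lemma}
\begin{proof}
Fix Skolem functions $f_1,f_2,\dots$ for $V_\beta$, so that every non-empty set closed under them is an elementary substructure. Two claims are declared compatible in exactly the following cases.
\begin{itemize}
\item[(I)] They are $(m,(n;\bar y))$ and $(m',(n;\bar y))$, where $n\ge1$, the length of $\bar y$ is the arity of $f_n$, and $f_n(\bar y)\notin\{m,m'\}$.
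\item[(II)] They are $(m,(0;u,y))$ and $(m',(0;u,y'))$, where $y\in m\cup u$, $y'\in m'\cup u$, and, if $y=y'$, then $y\in m\Leftrightarrow y\in m'$.
\end{itemize}

Suppose that $\varphi$ is a solution on $V_\beta$. Its answers are either all of type (I) or all of type (II). In the first case $\varphi$ has a constant value $(n;\bar y)$, and the claim for $m=f_n(\bar y)$ is incompatible with itself. In the second case $\varphi(m)=(0;u,y_m)$ with a fixed $u$. The set
$$
Z=\{y_m: m\in V_\beta,\ y_m\notin m\}
$$
is contained in $u$, so $Z\in V_\beta$. If $y_Z\notin Z$, then $y_Z\in Z$ by the definition of $Z$. If $y_Z\in Z$, then $y_Z=y_m\notin m$ for some $m$, and the claims for $m$ and $Z$ are incompatible. So there is no solution on $V_\beta$.

Let $Y$ be as in the statement. If $f_n(\bar y)\notin Y$ for some $n$ and some tuple $\bar y$ from $Y$, then the constant map with value $(n;\bar y)$ is a solution on $Y$. So assume that $Y$ is an elementary substructure of $V_\beta$, and let $\bar Y$ be its transitive collapse. By elementarity, $\bar Y$ satisfies ``$V_\gamma$ exists for every ordinal $\gamma$, and every set belongs to some $V_\gamma$''. If $\bar Y$ contained all subsets of each of its elements, it would compute the sets $V_\gamma$ correctly. It would then equal some $V_\alpha$, contrary to the assumption on $Y$.

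Hence there are $u\in Y$ and $Z\subseteq u\cap Y$ such that $m\cap Y\ne Z$ for all $m\in Y$. For $m\in Y$, choose $y_m$ in the symmetric difference of $m\cap Y$ and $Z$. Then $y_m\in m\cup u$, and $y_m\in m\Leftrightarrow y_m\notin Z$. Thus $m\mapsto(0;u,y_m)$ is a solution on $Y$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For an uncountable cardinal $\kappa$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] there is a supercompact cardinal $\le\kappa$;
\item[(ii)] for every group $G$, every $A\subseteq G$ and every countable $Z\subseteq G$, there is a subgroup $H$ of $G$ such that $Z\subseteq H$, $|H|<\kappa$ and
$$\Cl_{\Mar_H}(H\cap A)=H\cap\Cl_{\Mar_G}A;$$
\item[(iii)] every infinite non-topologizable group has an infinite non-topologizable subgroup of size $<\kappa$.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\to$(ii). This is a standard use of supercompactness. Let $\kappa_0\le\kappa$ be supercompact, and let $j$ and $M$ witness this for $\nu=\max\{\kappa_0,2^{|G|}\}$. Put $C=\Cl_{\Mar_G}A$ and $H=j[G]$, the pointwise image of $G$. Then $j$ maps $G$ isomorphically onto the subgroup $H$ of $j(G)$. The class $M$ contains $H$, all its subsets and all families of its subsets, so it computes $\Mar_H$ correctly. We have $H\cap j(A)=j[A]$, $H\cap j(C)=j[C]$ and $j(Z)=j[Z]\subseteq H$. Thus, in $M$, the group $j(G)$ has a subgroup $H$ of size $<j(\kappa_0)$ which contains $j(Z)$ and satisfies $\Cl_{\Mar_H}(H\cap j(A))=H\cap j(C)$. Elementarity gives (ii).

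(ii)$\to$(iii). Let $G$ be infinite and non-topologizable. Apply (ii) to $A=G\setminus\{e\}$ and a countably infinite set $Z$. Then $H$ is infinite and $H\setminus\{e\}$ is $\Mar_H$-closed.

(iii)$\to$(i). Assume that (i) fails. By Fact \ref{Magidor} and the observation following it, there is a non-zero limit ordinal $\beta$ such that no $V_\alpha$ of size $<\kappa$ embeds elementarily into $V_\beta$. The choice problem of Lemma \ref{problem} then has no solution on $V_\beta$, but has a solution on every non-empty subset of size $<\kappa$. By Corollary \ref{transfer}, the associated group is non-topologizable, while all its infinite subgroups of size $<\kappa$ are topologizable. So (iii) fails.
\end{proof}

\begin{corollary}
A cardinal with property (iii) of Theorem \ref{main} exists if and only if a supercompact cardinal exists. In this case the least such cardinal is the first supercompact cardinal.
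\end{corollary}

\begin{corollary}
Assume that there are no supercompact cardinals, as is the case under $V=L$. Then for every cardinal $\kappa$ there is an infinite non-topologizable group all of whose infinite subgroups of size $<\kappa$ are topologizable.
\end{corollary}

Without any extra assumption, such a group exists for every $\kappa$ that is provably smaller than all supercompact cardinals. Examples are $\aleph_\omega$, the first fixed point of the beth function, and the first measurable cardinal if there is one.

\begin{remark}
{\rm Every non-topologizable group $G_S$ satisfies $\Zar_{G_S}\ne\Mar_{G_S}$. Otherwise finitely many equations would isolate $e$, and a countably infinite subgroup containing their coefficients would be non-topologizable, contrary to Lemma \ref{easy}.}
\end{remark}

\section{Subgroups of direct sums, and direct products}\label{sec:sums}

Let $\mathcal{MZ}$ denote the class of groups $G$ with $\Mar_G=\Zar_G$. Direct sums of countable groups belong to $\mathcal{MZ}$ \cite[Corollary 4.8]{DS}, and Question 7.1 of \cite{DS} asks whether their subgroups do. A claimed positive answer was shown in \cite[Section 6]{DS} to have a gap. Under an additional super-normality assumption the answer is positive \cite{S2}. We show that in general it is negative.

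In a nilpotent group of class $2$, commutators are central and multiplicative in each argument. Therefore every equation in one variable can be written as $x^k[x,h]=c$, with $h$ and $c$ in the group. It fails at $x=e$ precisely when $c\ne e$.

\begin{theorem}
Some subgroup $H$ of a direct sum of $\omega_1$ countable groups does not belong to $\mathcal{MZ}$.
\end{theorem}
\begin{proof}
Let $K$ be the free nilpotent group of class $2$ with basis $\{u_n,v_n:n\in\N\}$. Let $\chi_u,\chi_v:K\to\mathbb Z$ give the total exponent of the $u_n$ and of the $v_n$, respectively. Let $\mathcal I$ be the family of finite sets $F\subseteq\omega_1$ with $0\in F$ and $|F|\ge2$, and let $I$ be the disjoint union of $\omega_1$, $\mathcal I$ and a singleton $\{*\}$. Put $D=\bigoplus_{i\in I}D_i$, where $D_i=K$ for $i\in\omega_1$ and $D_i=\langle u_0,v_0\rangle$ otherwise. We write $y[i]$ for the element of $D$ with value $y$ at $i$ and $e$ elsewhere. Define
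$$
H=\Big\{g\in D:\sum_{i\in\omega_1\cup\{*\}}\chi_v(g(i))=0\ \mbox{ and }\sum_{i\in\mathcal I\cup\{*\}}\chi_u(g(i))=0\Big\}.
$$
For $F\in\mathcal I$ with $|F|=n$, let
$$
a_F=u_0[*]\cdot u_0^{-1}[F]\cdot v_n^{-1}[0]\cdot v_n[\max F]\cdot\prod_{\xi\in F\setminus\{0,\max F\}}u_n[\xi]\in H.
$$
We show that $A=\{a_F:F\in\mathcal I\}$ is unconditionally closed in $H$ but not algebraic.

\medskip
{\em $A$ is not algebraic.} Since $e\notin A$, it suffices to prove that $e\in\Cl_{\Zar_H}A$. Consider finitely many equations $x^k[x,h]=c$ over $H$ with $c\ne e$. Choose $F\in\mathcal I$ so large that it contains every $\xi\in\omega_1$ in the supports of their coefficients, the index $F$ lies outside these supports, and $|F|$ exceeds the subscripts of all basis elements needed to write the coefficients.

Suppose that $a_F$ satisfies one of these equations. For $\xi\in F$ we have $y^k[y,h(\xi)]=c(\xi)$, where $y=a_F(\xi)$ is a basis element, or the inverse of one, not involved in $h(\xi)$ or $c(\xi)$. Mapping this basis element to $e$ gives $c(\xi)=e$. It follows that $k=0$ and $h(\xi)\in[K,K]$. Hence $c(\xi)=e$ and $\chi_v(h(\xi))=0$ for all $\xi\in\omega_1$. Since $h\in H$, we get $\chi_v(h(*))=0$, and so $c(*)=[u_0,h(*)]=e$. Finally, $c(B)=e$ for every $B\in\mathcal I$, because either $B=F$ or $a_F(B)=e$. Thus $c=e$, a contradiction.

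\medskip
{\em $A$ is unconditionally closed.} Suppose that $g\in H$ is an accumulation point of $A$ in some Hausdorff group topology on $H$. For $F\in\mathcal I$, the element $v_0[F]\in H$ commutes with all members of $A$ except $a_F$, so it commutes with $g$. Thus $\chi_u(g(F))=0$ for all $F\in\mathcal I$, and therefore $\chi_u(g(*))=0$. Put $\rho=v_0[*]\in D$, $z=[u_0[*],\rho]\in H$ and $x_F=g^{-1}a_F$. Then
\begin{equation}\label{rho}
[x_F,\rho]=z\quad\mbox{for all }F\in\mathcal I.
\end{equation}
Choose a symmetric neighbourhood $O_1$ of $e$ with $z\notin O_1^3$, and a neighbourhood $O$ of $e$ such that $[x,y]\in O_1$ for all $x,y\in O$. Let $\mathcal F=\{F\in\mathcal I:x_F\in O\}$. Since $e$ is in the closure of $\{x_F:F\in\mathcal I\}$,
\begin{equation}\label{small}
\mbox{for every $h\in H$ there is $B\in\mathcal F$ with $[x_B,h]\in O_1$.}
\end{equation}
Let $\xi\in\omega_1$ be outside the support of $g$, and apply (\ref{small}) to $h=\rho^{-1}v_0[\xi]\in H$. If $\xi\notin B$, then $[x_B,h]=z^{-1}\notin O_1$ by (\ref{rho}). So $\xi\in B$. This shows that $\mathcal F$ is uncountable.

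Take an uncountable $\Delta$-system $\mathcal F'\subseteq\mathcal F$ with root $R$, consisting of sets $F$ of the same size such that $F\ne R$, $R<F\setminus R$ and $g(F)=e$. For $F\in\mathcal F'$ we can write $a_F=r\cdot t_F\cdot u_0^{-1}[F]$, where $t_F$ is the part of $a_F$ supported on $F\setminus R$, and $r$ does not depend on $F$. Note that $\rho^{-1}t_F\in H$.

Fix $F\in\mathcal F'$, and use (\ref{small}) to find $B\in\mathcal F$ with $[x_B,\rho^{-1}t_F]\in O_1$. Then choose $F'\in\mathcal F'$ such that $F'\setminus R$ misses the support of $x_B$. The element $x_B$ commutes with $t_{F'}$, $u_0[F]$ and $u_0[F']$. Hence $[x_B,x_F][x_B,x_{F'}]^{-1}=[x_B,t_F]$. Together with (\ref{rho}), this gives
$$
z=[x_B,x_F]\,[x_B,x_{F'}]^{-1}\,[x_B,\rho^{-1}t_F]^{-1}\in O_1^3,
$$
a contradiction.
\end{proof}

Question 7.2 of \cite{DS} asks whether $\mathcal{MZ}$ is closed under finite or arbitrary direct sums. To answer it we use the following result.

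\begin{fact}\label{BGP}
{\rm (Banakh, Guran and Protasov \cite{BGP})} Let $Q$ be a group of permutations of an infinite set which contains all permutations of finite support. Then $\Zar_Q$ is the topology of pointwise convergence. In particular, $Q\in\mathcal{MZ}$.
\end{fact}

\begin{theorem}
There are a countable group $C$ and a group $Q\in\mathcal{MZ}$ such that $C\times Q\notin\mathcal{MZ}$. Hence $\mathcal{MZ}$ is not closed under finite direct sums.
\end{theorem}
\begin{proof}
Let $C$ be the central extension of an elementary Abelian $2$-group by a group $\langle z\rangle$ of order $2$ in which a basis lifts to involutions $c_{n,k}$ $(n,k\in\N)$ such that $[c_{n,k},c_{n',k'}]=z$ if $n=n'$ and $k\ne k'$, and all other pairs commute. It is constructed like the group $N$ of Section \ref{sec:lamp}.

Let $\Omega=\N^\N\times\{0,1,2\}$. Let $\sigma_{n,k}$ be the permutation of $\Omega$ which interchanges $(f,0)$ and $(f,1)$ for every $f$ with $f(n)=k$, and fixes all other points. These permutations commute. Let $Q$ be generated by them and by all permutations of finite support. Both $C$ and $Q$ belong to $\mathcal{MZ}$, by Facts \ref{Markov} and \ref{BGP}. Put $a_{n,k}=(c_{n,k},\sigma_{n,k})$ and $A=\{a_{n,k}:n,k\in\N\}$.

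An equation over $C\times Q$ that fails at $e$ fails at $e$ in one of the factors. If this factor is $C$, then the equation there reads $x^l[x,h]=c\ne e$, and no $c_{n,k}$ with large $n$ satisfies it. If the factor is $Q$, then the equation there fails for all permutations fixing a certain finite set pointwise. So the pairs $(n,k)$ for which $a_{n,k}$ is a solution lie in finitely many columns $\{n\}\times\N$, or in finitely many graphs of functions. Finitely many columns and graphs do not cover $\N\times\N$. Hence $e\in\Cl_{\Zar_{C\times Q}}A\setminus A$, and $A$ is not algebraic.

Suppose that $g=(c,\sigma)$ is an accumulation point of $A$ in some Hausdorff group topology on $C\times Q$. Since $[g,g]=e$, there is a neighbourhood $O$ of $g$ in which no two elements have commutator $(z,e)$. Then $\{(n,k):a_{n,k}\in O\}$ lies in the graph of some $f\in\N^\N$. The permutation $\sigma$ is a product of a permutation of finite support and finitely many $\sigma_{n,k}$. So we can change finitely many values of $f$ to obtain $f'$ such that $\sigma$ fixes $(f',0)$, $(f',1)$ and $(f',2)$. Let $\tau$ be the transposition of $(f',1)$ and $(f',2)$. Then $[g,(e,\tau)]=e$, whereas $[a,(e,\tau)]$ is one and the same non-trivial element for all but finitely many $a\in A\cap O$. This contradicts continuity. Thus $A$ is unconditionally closed.
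\end{proof}

\section{Final remarks and open questions}

The proof of the implication (i)$\to$(ii) in Theorem \ref{main} also shows that, if $\kappa$ is supercompact, then every group outside $\mathcal{MZ}$ has a subgroup of size $<\kappa$ outside $\mathcal{MZ}$. Our construction does not give the converse. It topologizes the small subgroups, but does not determine their whole Markov topology.

\begin{question}
Suppose that every group outside $\mathcal{MZ}$ has a subgroup of size $<\kappa$ outside $\mathcal{MZ}$. Must there be a supercompact cardinal $\le\kappa$?
\end{question}

The groups $G_S$ are extensions of nilpotent groups by free groups, and freeness is used throughout Sections \ref{sec:choice} and \ref{sec:sub}.

\begin{question}
For which varieties of groups does condition (ii) of Theorem \ref{main}, restricted to groups in the variety, still imply condition (i)?
\end{question}

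\end{document}
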